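\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{claim}{Claim}
\newenvironment{cpf}
{\begin{trivlist}\item[]{\em Proof of claim.}}{\hfill$\diamond$\end{trivlist}}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{A short proof of the Del Pia--Michini bound\\ on the diameter of lattice polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Del Pia and Michini proved that, for $k\ge 2$, a $d$-dimensional lattice polytope in $[0,k]^n$ has diameter at most $\floor*{\left(k-\frac12\right)d}$.
We give a short proof of this theorem with no case analysis.
The inductive step adds the lengths of two routes between the given vertices, and shows that a counterexample would have three collinear vertices.
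\end{abstract}

\section{Introduction}

The vertices and edges of a polytope $P$ form a graph, its \emph{$1$-skeleton}.
We write $\delta(u,v)$ for the \emph{distance} in this graph between two vertices $u$ and $v$, and $\delta(P)$ for the largest such distance, the \emph{diameter} of $P$.
A \emph{lattice polytope} has all its vertices in $\mathbb Z^n$.
It is a \emph{$(0,k)$-polytope}, for a positive integer $k$, if it also lies in $[0,k]^n$.

The first bound on the diameter of a $d$-dimensional $(0,k)$-polytope is due to Naddef~\cite{Nad89}, who obtained $d$ for $k=1$.
Kleinschmidt and Onn~\cite{KleOnn92} obtained $kd$ for every $k$, and Del Pia and Michini~\cite{DelMic16} lowered this as follows.

\begin{theorem}[Del Pia and Michini]
\label{th: main}
If $k\ge 2$, then every $d$-dimensional $(0,k)$-polytope $P$ satisfies $\delta(P)\le\floor*{\left(k-\frac12\right)d}$.
\end{theorem}

Their proof takes two vertices $u$ and $v$, reduces in four steps to the situation where these are opposite corners of the cube, and then treats two remaining cases.
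Depending on the case, the induction lowers the dimension by one or by two.
Deza and Pournin~\cite{DezPou18} extended this case analysis to reach $kd-\lceil 2d/3\rceil-(k-3)$ for $k\ge3$.

Our contribution is a simpler proof of Theorem~\ref{th: main}, for all $k \ge 2$ at once.
Its one lemma attaches to each corner of a coordinate rectangle a face that every vertex can reach at a cost of at most its $\ell_1$-distance, in those two coordinates, from the corner.
We route $u$ to $v$ through the faces of two opposite corners and add the two lengths.
The coordinates of $v$ cancel, and what remains is a single inequality about $u$, which cannot hold along a monotone path through $u$.
Thus we never need to locate $u$ or $v$ in the cube, and the induction always lowers the dimension by two.

Several ingredients come from earlier work.
Walking monotonically to one of two opposite faces is the idea of Kleinschmidt and Onn.
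The objective $x_i+x_j$, and the use of non-collinearity to find a second coordinate that changes, come from~\cite{DelMic16}.
Following a monotone path until a new coordinate changes is used in~\cite{DezPou18}.
Our lemma is a one-vertex version of an estimate for pairs of vertices, which appears in the proof of Claim~4 of~\cite{DelMic16} and in Lemma~2.3 of~\cite{DezPou18}.
To our knowledge, the one-vertex version and the cancellation that it allows are new.

For $k=2$ the theorem is best possible, as observed in~\cite{DelMic16}.

\begin{corollary}[Del Pia and Michini]
\label{cor: half}
The largest diameter of a $d$-dimensional $(0,2)$-polytope is $\floor*{\frac32 d}$.
\end{corollary}

Indeed, the hexagon $\{x\in[0,2]^2 : |x_1-x_2|\le1\}$ has diameter three, and diameters add under cartesian products.
So the product of $\floor*{d/2}$ such hexagons, with an extra segment when $d$ is odd, attains the bound.
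After scaling, Corollary~\ref{cor: half} applies equally to \emph{half-integral polytopes}, those with vertices in $\{0,\frac12,1\}^n$.

Section~\ref{sec: proof} contains the complete proof of Theorem~\ref{th: main}.

\section{Proof of main result}
\label{sec: proof}

We begin with the usual reduction to $n=d$ (compare~\cite{DelMic16}).
Given a $d$-dimensional $(0,k)$-polytope $P\subseteq\R^n$, take a $d\times n$ matrix whose rows span the linear space parallel to the affine hull of $P$, and select $d$ linearly independent columns.
The projection onto the corresponding coordinates is injective on this affine hull, so it maps $P$ to a lattice polytope in $[0,k]^d$ with the same $1$-skeleton.
It is therefore enough to prove the bound $\floor*{\left(k-\frac12\right)d}$ for all lattice polytopes in $[0,k]^d$, full-dimensional or not.

We use the basic fact behind the simplex method: a vertex that does not minimize a linear function over a polytope has a neighbor at which the function is smaller (see~\cite[Lemma~3.6]{Zie95}).
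Hence, in a lattice polytope and for an integral vector $c$, every vertex starts a path that ends in the face minimizing $cx$, and along which $cx$ drops by at least one at each step.
We call such a path a \emph{descent} for $cx$.

For a nonempty face $F$, let $\delta(u,F)$ be the distance from $u$ to a nearest vertex of $F$.
Since edges of $F$ are edges of $P$, we have $\delta(u,v)\le\delta(u,F)+\delta(F)+\delta(v,F)$.

\begin{lemma}
\label{lem: corner}
Let $P$ be a lattice polytope on which two distinct coordinates $x_i$ and $x_j$ are nonnegative.
Then $P$ has a nonempty face $F$, on which $x_i$ and $x_j$ are constant, such that $\delta(u,F)\le u_i+u_j$ for every vertex $u$ of $P$.
\end{lemma}

\begin{proof}
Let $G$ be the face of $P$ where $x_i+x_j$ takes its minimum value $\gamma$, and let $F$ be the face of $G$ minimizing $x_i$.
Both $x_i$ and $x_j=\gamma-x_i$ are constant on $F$.
From $u$, a descent for $x_i+x_j$ reaches $G$ in at most $u_i+u_j-\gamma$ steps.
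As $0\le x_i\le\gamma$ on $G$, a descent for $x_i$ within $G$ then reaches $F$ in at most $\gamma$ further steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th: main}]
Let $P$ be a lattice polytope in $[0,k]^d$.
We use induction on $d$.
For $d=0$ the diameter is zero, and for $d=1$ it is at most $1\le k-1$.
Let $d\ge2$ and $D=\floor*{\left(k-\frac12\right)(d-2)}$, so that the bound to be proved is $D+2k-1$.
A face of $P$ on which two coordinates are constant is a copy of a lattice polytope in $[0,k]^{d-2}$, so by induction its diameter is at most $D$.

Suppose, for a contradiction, that $P$ has vertices $u,v$ with $\delta(u,v)\ge D+2k$.
Translate $P$ in the first coordinate so that the range of $x_1$ on $P$ is exactly $[0,h]$, where $h\le k$.

\begin{claim}
For every vertex $w$ of $P$ and every $j\in\{2,\dots,d\}$,
\begin{equation}
\label{e: key}
|u_1-w_1|+|u_j-w_j|+2(k-h)\le\delta(u,w).
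\end{equation}
\end{claim}

\begin{cpf}
The reflections $x_1\mapsto h-x_1$ and $x_j\mapsto k-x_j$ preserve our assumptions and both sides of~\eqref{e: key}, so we may assume $w_1\le u_1$ and $w_j\le u_j$.
Write $s(x)=x_1+x_j$.
Apply Lemma~\ref{lem: corner} to $P$, and also to the image of $P$ under both reflections.
This gives faces $F$ and $F'$ of $P$, each of diameter at most $D$, such that
\[
\delta(x,F)\le s(x)\quad\text{and}\quad\delta(x,F')\le h+k-s(x)\qquad\text{for every vertex $x$ of $P$.}
\]
We go from $u$ to $v$ once through $w$ and $F$, and once through $F'$:
\begin{align*}
D+2k\le\delta(u,v)&\le\delta(u,w)+s(w)+D+s(v),\\
D+2k\le\delta(u,v)&\le\bigl(h+k-s(u)\bigr)+D+\bigl(h+k-s(v)\bigr).
\end{align*}
The sum of these inequalities simplifies to $s(u)-s(w)+2(k-h)\le\delta(u,w)$, which is~\eqref{e: key}.
\end{cpf}

Taking $w=u$ in~\eqref{e: key} gives $h=k$.
So a descent from $u$ for $x_1$ and one for $-x_1$ together form a path through $u$ that runs from $x_1=0$ to $x_1=k$.
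If $w$ lies $t$ steps from $u$ on this path, then $\delta(u,w)\le t\le|u_1-w_1|$.
By~\eqref{e: key}, this forces $|u_1-w_1|=t$ and $w_j=u_j$ for all $j\ge2$.
The path thus advances in unit steps along a straight line, and so it consists of $k+1\ge3$ collinear vertices of $P$.
This is impossible, because a vertex cannot lie between two other points of $P$.
\end{proof}

\section{Further directions}

Lemma~\ref{lem: corner} extends to any set $I$ of coordinates that are nonnegative on $P$.
From a vertex $u$, first descend to the face where $\sum_{i\in I}x_i$ takes its minimum value $\gamma$.
Then \emph{maximize} the coordinates in $I$ one at a time, in a fixed order, each over the face reached so far.
If the maximum found for $x_i$ is $h_i$, that stage takes at most $h_i$ steps.
The final face $F$ does not depend on $u$ and has $x_i=h_i$ for all $i\in I$.
Hence $\sum_{i\in I}h_i=\gamma$, and $\delta(u,F)\le\sum_{i\in I}u_i$.

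It follows that Lemma~2.3 of~\cite{DezPou18} holds without its hypothesis $|I|\le3$, which Deza and Pournin name as one of two limitations of their method.
We do not know whether this leads to better bounds for $k\ge3$.
A natural target is the bound $\floor*{(k+1)d/2}$ conjectured by Deza, Manoussakis and Onn~\cite{DezManOnn18}, which agrees with Theorem~\ref{th: main} when $k=2$.

\end{document}
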